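\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{B(\Lambda_0)}
\newcommand{\BL}{B(\Lambda_0)^L}

\title{Regularization, sorting and the ladder crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg proved that James' regularization map is an isomorphism from the ladder crystal to the Misra--Miwa model of the basic crystal of $\widehat{\mathfrak{sl}_\ell}$. A short proof of this theorem is given. A partition is encoded by one integer per column, in such a way that regularization becomes sorting. The isomorphism then follows from a single inequality on triples of entries. The same inequality gives the inverse map and the known descriptions of the nodes of the ladder crystal.
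\end{abstract}

\section{Introduction}

The goal of this paper is a short proof of the main theorem of Berg's thesis \cite[Section 3.9]{B1}, also published in \cite{B2}: regularization is an isomorphism from the ladder crystal $\BL$ to the crystal $\B$ of $\ell$-regular partitions. The only result quoted in the proof is the theorem of Misra and Miwa which describes $\B$.

\subsection{Background}\label{background}

Fix an integer $\ell\geq 2$ (Berg takes $\ell\geq3$). We write $(a,j)$ for the position in row $a\geq1$ and column $j\geq1$; its \textit{residue} is $j-a \bmod \ell$. The length of column $j$ of a partition $\lambda$ is $\lambda'_j$. We call $\lambda$ \textit{$\ell$-regular} if each nonzero part occurs fewer than $\ell$ times.

The positions with $a+(\ell-1)(j-1)=k$ form \textit{ladder $k$}. They all have residue $1-k$, and moving up a ladder means moving to the right. The \textit{regularization} $\R\lambda$, introduced by James \cite{J}, has as many boxes on each ladder as $\lambda$ has, placed in the highest positions of that ladder. We set $\R0=0$.

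Fix a residue $i$. Mark the addable boxes of $\lambda$ of residue $i$ with $+$ and the removable ones with $-$. We read these signs in two orders.
\begin{itemize}
\item The \textit{$i$-signature} lists them by column, from left to right.
\item The \textit{ladder $i$-signature} lists them by increasing ladder number, and from top to bottom within a ladder.
\end{itemize}
Either word is \textit{reduced} by deleting adjacent pairs $-+$ for as long as possible. This is bracket matching, so the surviving signs do not depend on the order of the deletions. For the $i$-signature, $\widetilde f_i$ adds the box of the last surviving $+$, and $\widetilde e_i$ removes the box of the first surviving $-$; the result is $0$ if there is no such sign. The numbers of surviving $+$'s and $-$'s are $\varphi_i(\lambda)$ and $\varepsilon_i(\lambda)$. The same rules applied to the ladder $i$-signature define $\widehat f_i$, $\widehat e_i$, $\widehat\varphi_i$ and $\widehat\varepsilon_i$. In both cases the weight of $\lambda$ is $\Lambda_0-\sum_i m_i\alpha_i$, where $m_i$ counts the boxes of residue $i$.

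Adding or removing a box of residue $i$ flips its sign and affects no other sign. Flipping the last surviving $+$ makes it the first surviving $-$, and conversely. So for partitions $\lambda$ and $\mu$,
\begin{equation}\label{inverse}
\widehat f_i\mu=\lambda \iff \widehat e_i\lambda=\mu .
\end{equation}

\begin{theorem}[Misra and Miwa \cite{MM}; see \cite{LLT} for these conventions]\label{misramiwa}
The operators $\widetilde e_i$ and $\widetilde f_i$ send an $\ell$-regular partition to an $\ell$-regular partition or to $0$, and every $\ell$-regular partition is reached from $\emptyset$ by applying operators $\widetilde f_i$. The resulting crystal is the basic crystal $\B$ of $\widehat{\mathfrak{sl}_\ell}$.
\end{theorem}

The nodes of the \textit{ladder crystal} $\BL$ are the partitions reached from $\emptyset$ by applying operators $\widehat f_i$. We do not assume that this set is closed under the $\widehat e_i$; that will be part of the theorem.

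\subsection{Previous results}

Berg's proof rests on the existence of a smallest partition, in dominance order, with a given regularization. He constructs it by a long analysis of locked boxes \cite[Section 3.6]{B1}, a notion he credits to Brant Jones, and shows that the nodes of $\BL$ are smallest in this sense. The thesis then compares the two signatures by dividing positions into eleven types. Fayers placed $\BL$ in a family of models of $\B$ \cite{F1}, and later extended Berg's isomorphism to that family \cite{F2}. The latter proof takes as input a closure result from \cite{F1} and a generalization of Berg's existence theorem, which Millan Berdasco \cite{MB} proved with an abacus algorithm.

The proof below needs no such existence theorem, and it does not use the dominance order, hooks or the abacus. We do keep one idea of Berg's, which is to cancel signs between consecutive ladders of the same residue and observe that regularization does not change what is left \cite[Section 6]{B2}. Tingley \cite{T} uses the same device. In view of Theorem \ref{classification}, the statements of Lemmas \ref{injective} and \ref{closure} are special cases of \cite[Lemma 3.11]{MB} (after transposing) and \cite[Proposition 6.1]{F1}. Our contribution is to work with column words and the condition $(\star)$, in terms of which each step has a direct proof of a few lines.

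Labeling the boundary of a partition by a linear function, and rebuilding the boundary backwards from the labels, are techniques used by Loehr and Warrington \cite{LW} for partition statistics. A regularization of multipartitions which reorders the entries of a symbol appears in work of Jacon \cite{Ja}.

\subsection{Organization}

Section \ref{words} shows that regularization is sorting. Section \ref{iso} contains three lemmas and the main theorem (Theorem \ref{main}). Section \ref{dereg}, which is not needed for the main theorem, recovers Berg's descriptions of the nodes of $\BL$ and of the inverse isomorphism.

\section{Regularization as sorting}\label{words}

\subsection{Column words}

Let $o_j=1+(\ell-1)(j-1)$ be the number of the ladder through $(1,j)$.

\begin{definition}
The \textit{column word} of $\lambda$ is the sequence $c=(c_1,c_2,\dots)$ with $c_j=\lambda'_j+o_j$. Thus the first empty position of column $j$ lies on ladder $c_j$.
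\end{definition}

Note that $c_{j+1}-c_j=\ell-1-(\lambda'_j-\lambda'_{j+1})$, and that $\lambda'_j-\lambda'_{j+1}$ is the number of parts of $\lambda$ equal to $j$. This gives the following dictionary.
\begin{itemize}
\item[(P)] A sequence of integers is the column word of a partition if and only if $c_{j+1}<c_j+\ell$ for all $j$, and $c_j=o_j$ for all large $j$. The partition is $\ell$-regular if and only if $c$ is weakly increasing.
\item[(A)] Column $j$ has an addable box unless $j>1$ and $c_j=c_{j-1}+\ell-1$. This box lies on ladder $c_j$, and adding it raises $c_j$ by one.
\item[(R)] Column $j$ has a removable box unless $c_{j+1}=c_j+\ell-1$. This box lies on ladder $c_j-1$.
\end{itemize}

\subsection{The operation of regularization}

\begin{lemma}\label{sorting}
$\R\lambda$ is the $\ell$-regular partition whose column word is obtained by sorting the column word $c$ of $\lambda$ into weakly increasing order.
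\end{lemma}

\begin{proof}
Sorting $c$ moves only finitely many entries; call the result $d$. If $v$ is an entry of $c$ and $j$ is the last index with $c_j\leq v$, then $v<c_{j+1}<v+\ell$. So consecutive entries of $d$ differ by less than $\ell$, and by (P), $d$ is the column word of an $\ell$-regular partition $\mu$.

The positions of ladder $k$ outside $\lambda$ are those in the columns $j$ with $c_j\leq k$. Those outside $\mu$ are in the columns with $d_j\leq k$. These two sets of columns have the same size, and the second is an initial segment. So $\mu$ leaves as many positions of ladder $k$ empty as $\lambda$ does, and they are the lowest ones. Hence $\mu=\R\lambda$.
\end{proof}

\begin{example}\label{firstexample}
Let $\ell=3$ and $\lambda=(2,2,2,1,1,1)$, with column word $(7,6,5,7,9,\dots)$. Sorting gives $(5,6,7,7,9,\dots)$, which is the column word of $\R\lambda=(3,3,2,1)$.
\end{example}

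\section{Regularization and the ladder crystal}\label{iso}

\subsection{Greedy partitions}

\begin{definition}
A partition is \textit{greedy} if its column word satisfies
\begin{equation}\tag{$\star$}
c_r\geq c_p+\ell \qquad\text{whenever } p<q<r \text{ and } c_p<c_q .
\end{equation}
\end{definition}

The name is explained in Section \ref{algorithm}.

\begin{example}\label{empty}
The empty partition is greedy, because $o_r-o_p\geq 2(\ell-1)\geq\ell$ when $r\geq p+2$. In Example \ref{firstexample}, $\lambda$ is greedy and $\R\lambda$ is not.
\end{example}

Let $\lambda$ be greedy. Suppose that ladder $k$ had an addable box in column $p$ and a removable box in column $q>p$. Then $c_p=k$, $c_q=k+1$ and, by (P) and (R), $c_{q+1}<k+\ell$. This contradicts $(\star)$. So on each ladder, the removable boxes lie below and to the left of the addable ones. If ladder $k$ has $x_k$ addable and $y_k$ removable boxes, then the ladder $i$-signature of $\lambda$ is therefore
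\begin{equation}\label{shape}
\cdots\ (+)^{x_k}\,(-)^{y_k}\ (+)^{x_{k+\ell}}\,(-)^{y_{k+\ell}}\ \cdots ,
\end{equation}
where $k$ runs over the integers with $1-k\equiv i \pmod \ell$, and $x_k=y_k=0$ for $k\leq0$.

\subsection{Three lemmas on greedy partitions}

\begin{lemma}\label{injective}
Two greedy partitions with the same regularization are equal.
\end{lemma}

\begin{proof}
By Lemma \ref{sorting}, their column words $c$ and $d$ are rearrangements of each other. Suppose they differ. Let $q$ be the last index where they do, say with $d_q<c_q$. Then $d_q=c_p$ for some $p<q$, and $(\star)$ gives $d_{q+1}=c_{q+1}\geq d_q+\ell$. This contradicts (P).
\end{proof}

\begin{lemma}\label{commute}
If $\lambda$ is greedy, then
\[
\R\widehat f_i\lambda=\widetilde f_i\R\lambda,\qquad
\R\widehat e_i\lambda=\widetilde e_i\R\lambda,\qquad
\widehat\varphi_i(\lambda)=\varphi_i(\R\lambda),\qquad
\widehat\varepsilon_i(\lambda)=\varepsilon_i(\R\lambda).
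\]
\end{lemma}

\begin{proof}
A $+$ on ladder $k$ stands in a column with entry $k$, and a $-$ on ladder $k$ stands in a column with entry $k+1$. The column word of $\R\lambda$ is weakly increasing, so the $i$-signature of $\R\lambda$ also has the form \eqref{shape}, with its own numbers $x_k$ and $y_k$.

For any partition, let $n_k$ be the number of entries $k$ in its column word, and let $t_k$ be the number of $j$ with $(c_j,c_{j+1})=(k+1,k+\ell)$. By (R) and (A),
\[
y_k=n_{k+1}-t_k \qquad\text{and}\qquad x_{k+\ell}=n_{k+\ell}-t_k .
\]
Sorting preserves each $n_k$, so $y_k-x_{k+\ell}$ is the same for $\lambda$ and $\R\lambda$.

In both signatures, begin by cancelling inside each block $(-)^{y_k}(+)^{x_{k+\ell}}$. What remains of the block is either $y_k-x_{k+\ell}$ minus signs from ladder $k$, or $x_{k+\ell}-y_k$ plus signs from ladder $k+\ell$. The two words are now equal, with corresponding signs on the same ladder, and so the same holds for the reduced words. This proves the last two equalities.

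It also shows that $\widehat f_i\lambda$ and $\widetilde f_i\R\lambda$ are either both $0$, or have equally many boxes on every ladder. In the latter case $\R\widehat f_i\lambda=\R\widetilde f_i\R\lambda=\widetilde f_i\R\lambda$, since $\widetilde f_i\R\lambda$ is $\ell$-regular. The same reasoning applies to $\widehat e_i\lambda$ and $\widetilde e_i\R\lambda$.
\end{proof}

\begin{lemma}\label{closure}
If $\lambda$ is greedy and $\widehat f_i\lambda\neq0$, then $\widehat f_i\lambda$ is greedy.
\end{lemma}

\begin{proof}
Let $c$ be the column word of $\lambda$, and say that $\widehat f_i$ raises $c_j$ from $k$ to $k+1$. A $+$ which directly follows a surviving $+$ also survives. So the sign of the added box is not directly followed by a $+$ in \eqref{shape}. This has two consequences for $\lambda$:
\begin{itemize}
\item[(a)] ladder $k$ has no addable box to the left of column $j$;
\item[(b)] if ladder $k+\ell$ has an addable box, then ladder $k$ has a removable box, necessarily to the left of column $j$.
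\end{itemize}
Suppose that a triple $p<q<r$ violates $(\star)$ after $c_j$ is raised. It did not before, and raising $c_r$ cannot create a violation, so $j=q$ or $j=p$.

\medskip
\noindent\textbf{Case 1: $j=q$.} Here $c_p\leq k$ and $c_r<c_p+\ell$, so $(\star)$ for $c$ forces $c_p=k$. By (a), column $p$ has no addable box, so $p>1$ and $c_{p-1}=k-\ell+1$. The columns $p-1<p<j$ then have entries $k-\ell+1,\ k,\ k$ in $c$, which contradicts $(\star)$.

\medskip
\noindent\textbf{Case 2: $j=p$.} Here $c_q>k+1$ and $c_r\leq k+\ell$. By $(\star)$ for $c$, every entry after $c_q$ is at least $k+\ell$. Hence $c_r=k+\ell$ and $c_{r-1}>k+1$, so column $r$ has an addable box on ladder $k+\ell$. By (b), $c_s=k+1$ for some $s<j$. Now $s<q<r$, $c_s<c_q$ and $c_r<c_s+\ell$, which contradicts $(\star)$.
\end{proof}

\subsection{Crystal isomorphism}

\begin{theorem}[Berg]\label{main}
The set $\BL\cup\{0\}$ is closed under all $\widehat e_i$ and $\widehat f_i$, and $\R:\BL\to\B$ is an isomorphism of crystals. That is, $\R$ is a bijection which preserves weights, carries $\widehat\varphi_i,\widehat\varepsilon_i$ to $\varphi_i,\varepsilon_i$, and satisfies
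\[
\R\circ\widehat f_i=\widetilde f_i\circ\R
\qquad\text{and}\qquad
\R\circ\widehat e_i=\widetilde e_i\circ\R .
\]
\end{theorem}

\begin{proof}
Every node of $\BL$ is greedy, by Example \ref{empty} and Lemma \ref{closure}. So $\R$ is injective on $\BL$ by Lemma \ref{injective}, and Lemma \ref{commute} gives the statements about $\widehat f_i$, $\widehat e_i$, $\widehat\varphi_i$ and $\widehat\varepsilon_i$. Weights are preserved because the residue is constant along a ladder. By Theorem \ref{misramiwa}, every $\ell$-regular partition has the form
\[
\widetilde f_{i_1}\cdots\widetilde f_{i_n}\emptyset=\R\bigl(\widehat f_{i_1}\cdots\widehat f_{i_n}\emptyset\bigr),
\]
so $\R$ is surjective.

Closure under $\widehat f_i$ holds by definition. Finally, let $\lambda\in\BL$ with $\widehat e_i\lambda\neq0$. Then $\widetilde e_i\R\lambda\neq0$, so $\widetilde e_i\R\lambda=\R\mu$ for some $\mu\in\BL$. Hence $\R\widehat f_i\mu=\widetilde f_i\R\mu=\R\lambda$. Injectivity gives $\widehat f_i\mu=\lambda$, and so $\widehat e_i\lambda=\mu\in\BL$ by \eqref{inverse}.
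\end{proof}

\begin{example}
Let $\ell=3$ and $\lambda=(2,1,1,1)$, so that $\R\lambda=(2,2,1)$. In column words, $\widehat f_2$ and $\widetilde f_2$ both turn a $5$ into a $6$, although in different columns.
\[
\begin{CD}
(\mathbf5,4,5,7,9,\dots) @>{\widehat f_2}>> (\mathbf6,4,5,7,9,\dots)\\
@V{\R}VV @VV{\R}V\\
(4,5,\mathbf5,7,9,\dots) @>{\widetilde f_2}>> (4,5,\mathbf6,7,9,\dots)
\end{CD}
\]
\end{example}

\begin{remark}
The identities of Theorem \ref{main} do not extend to all partitions. For $\ell=3$ we have $\widehat f_1(2,1)=0$, while $\widetilde f_1\R(2,1)=(2,1,1)$.
\end{remark}

\section{Deregularization}\label{dereg}

The \textit{regularization class} of $\lambda$ is the set of partitions $\mu$ with $\R\mu=\R\lambda$. In this section we deduce from Theorem \ref{main} that each class has a smallest element, and we compute it.

\subsection{The nodes of the ladder crystal}

The equivalence of (1), (3) and (4) below is in \cite[Sections 3.6 and 3.11]{B1}, where condition (3) is attributed to Fayers. The box $(a,p)$ of $\lambda$ has \textit{arm length} $\lambda_a-p$ and \textit{hook length} $\lambda_a-p+\lambda'_p-a+1$. In the \textit{dominance order} on partitions of the same size, $\lambda\leq\mu$ means that $\sum_{j\leq n}\lambda_j\leq\sum_{j\leq n}\mu_j$ for all $n$, or equivalently that $\sum_{j\leq n}\lambda'_j\geq\sum_{j\leq n}\mu'_j$ for all $n$.

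\begin{theorem}\label{classification}
For a partition $\lambda$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\lambda$ is a node of $\BL$;
\item[(2)] $\lambda$ is greedy;
\item[(3)] no box of $\lambda$ has hook length equal to $\ell$ times its arm length;
\item[(4)] $\lambda\leq\mu$ for every $\mu$ in the regularization class of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the column word of $\lambda$.

$(1)\Leftrightarrow(2)$. By Theorem \ref{main}, each class contains a node. This node is greedy, and by Lemma \ref{injective} it is the only greedy partition in the class.

$(2)\Leftrightarrow(3)$. Let $(a,p)$ be a box in a row of length $q$. Its hook length is $\ell$ times its arm length exactly when $p<q$ and $\lambda'_p+1-a=(\ell-1)(q-p)$. The equation says that $(a,q)$ lies on ladder $c_p$. The rows of length $q$ are those with $\lambda'_{q+1}<a\leq\lambda'_q$, and they end on precisely the ladders strictly between $c_{q+1}-\ell$ and $c_q$. So (3) says that
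\begin{equation}\label{adjacent}
\text{there are no } p<q \text{ with } c_{q+1}-\ell<c_p<c_q .
\end{equation}
This is the case $r=q+1$ of $(\star)$. It implies the general case by induction on $r$, since its conclusion $c_{q+1}\geq c_p+\ell$ gives $c_p<c_{q+1}$.

$(2)\Leftrightarrow(4)$. Each class contains a greedy partition and at most one smallest partition, so it is enough to show that (2) implies (4). Let $\lambda$ be greedy, and let $d$ be the column word of a partition in its class. Then $d$ is a rearrangement of $c$, and we must show that $\sum_{j\leq n}c_j\geq\sum_{j\leq n}d_j$ for all $n$.

If $c_j<c_{j+1}$, then $c_{j+2}\geq c_j+\ell>c_{j+1}$. So for some $s$ we have
\[
c_1\geq\dots\geq c_s<c_{s+1}<c_{s+2}<\cdots .
\]
We claim that $c_j\leq d_j$ for all $j\geq s$. If not, let $q\geq s$ be the last index with $d_q<c_q$. Then $d_q=c_p$ for some $p$, and $p<q$ because $c$ increases from $c_q$ on. Now $(\star)$ gives $d_{q+1}\geq c_{q+1}\geq d_q+\ell$, which contradicts (P).

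Since $\sum_j(c_j-d_j)=0$, the claim gives the required inequality for $n\geq s-1$. The claim also shows that, for each $v$, the word $c$ has at least as many entries $\leq v$ as $d$ in positions $j\geq s$, and hence at most as many in positions $j<s$. So the weakly decreasing rearrangement of $(d_1,\dots,d_{s-1})$ is entrywise at most $(c_1,\dots,c_{s-1})$. This gives the inequality for $n<s$.
\end{proof}

In particular, the inverse of the isomorphism in Theorem \ref{main} is Berg's map $\mathcal S$, which sends a partition to the smallest element of its class.

\subsection{Algorithm for the inverse map}\label{algorithm}

By (P) and \eqref{adjacent}, in the column word of a greedy partition, $c_q$ is the smallest of $c_1,\dots,c_q$ which exceeds $c_{q+1}-\ell$. So the column word of $\mathcal S\lambda$ can be built from that of $\lambda$ as follows. The entries in positions $j>\lambda_1$ stay where they are, because $\mathcal S\lambda\leq\lambda$. Fill in the other positions from right to left, each time taking the smallest unused entry which (P) allows.

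\begin{example}
Let $\ell=3$ and $\lambda=(6,5,4,3,1,1)$, with column word
\[
(7,7,9,10,11,12,13,15,\dots).
\]
Working leftwards from $13$, we choose $11,9,7,7,10,12$ in turn and obtain
\[
(12,10,7,7,9,11,13,15,\dots).
\]
The column lengths are $11,7,2$, so $\mathcal S\lambda=(3^2,2^5,1^4)$. This agrees with the computation by locked boxes in \cite[Section 3.6]{B1}.
\end{example}

\end{document}
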